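\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\newtheorem{remark}{Remark}[section]
\newcommand{\SN}{\mathbb{S}^N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}

\title[A Chang--Yang inequality for finite eigenvalue sums]
{A Sharp Chang--Yang Inequality for Finite Sums of Reciprocal Eigenvalues on $\mathbb{S}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\geq3$, and let $\lambda_j(g)$ be the positive eigenvalues of the Paneitz operator $P_N$ of a metric $g=e^{2u}g_0$ on $\SN$ with the volume of the round metric $g_0$. We show that there is $k_0=k_0(N)$ such that
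\[
\sum_{j=1}^k\frac1{\lambda_j(g)}\geq\sum_{j=1}^k\frac1{\lambda_j(g_0)}
+\int_{\SN}(e^{Nu}-1)P_N^{-1}(e^{Nu}-1)\,dw
\]
for all $k\geq k_0$ and all such $g$ with center of mass at the origin. The coefficient of the last term is optimal for each $k$. Thus the generalized Chang--Yang inequality, which corresponds to $k=\infty$, already holds for finitely many eigenvalues. In particular, for all but finitely many $k$, the round metrics are the only minimizers of the $k$-th reciprocal sum in the conformal class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The Chang--Yang inequality and the spectrum of $P_N$}

Let $dw$ be the normalized surface measure of $(\SN,g_0)$. The Paneitz operator $P_N$ annihilates constants and multiplies spherical harmonics of degree $\ell\geq1$ by $\Gamma(\ell+N)/\Gamma(\ell)$. Beckner's inequality \cite{Beckner} says that the functional
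\[
J_{\alpha,N}(u):=\frac\alpha2\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\log\int_{\SN}e^{Nu}dw
\]
is nonnegative for $\alpha=1$. The generalized Chang--Yang conjecture, which originates in \cite{CY87,CY95}, predicts that $\alpha=\frac12$ suffices on
\[
\mathcal L_N:=\Big\{u\in H^{\frac N2}(\SN):\ \int_{\SN}x\,e^{Nu}dw=0\Big\}.
\]
Gui and Moradifam \cite{GM} proved it for $N=2$. For $N\geq3$, Gui, Li, Wei and Ye treated axially symmetric functions in \cite{GLWY1} and then removed the symmetry assumption.

\begin{othertheorem}[\cite{GLWY2}]\label{CY}
Let $N\geq3$. Then $J_{\frac12,N}(u)\geq0$ for $u\in\mathcal L_N$, with equality only for constant $u$.
\end{othertheorem}

See also \cite{GHLWXY} for the rigidity of all critical points.

These inequalities have a spectral meaning. Let $g=e^{2u}g_0$ be smooth, and normalize $\rho=e^{Nu}$ by $\int\rho\,dw=1$. The Paneitz operator of $g$ is $\rho^{-1}P_N$. We write its eigenvalues as $0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\cdots$, and put
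\[
\Ent(\rho):=\int_{\SN}\rho\log\rho\,dw,\qquad
E(\rho):=\frac{N!}2\int_{\SN}(\rho-1)P_N^{-1}(\rho-1)\,dw.
\]
The dual of Beckner's inequality is the logarithmic Hardy--Littlewood--Sobolev inequality $\Ent\geq E$, see \cite{Beckner,CL}. The dual of Theorem \ref{CY} is $\Ent\geq2E$ for densities with center of mass at the origin (Lemma \ref{dual}). By Weyl's law with remainder, Morpurgo's formula for the regularized trace can be written as follows.

\begin{othertheorem}[\cite{Mor}, see also \cite{Ok}]\label{Mor}
For even $N$,
\[
\sum_{j=1}^\infty\Big(\frac1{\lambda_j(g)}-\frac1{\lambda_j(g_0)}\Big)=\frac2{N!}\big(\Ent(\rho)-E(\rho)\big).
\]
\end{othertheorem}

So Beckner's inequality says that this series is nonnegative, and the Chang--Yang inequality says that it is at least $\frac2{N!}E(\rho)$ on $\mathcal L_N$. It is natural to ask whether the partial sums obey the same bounds.

On the circle, the partial sums are nonnegative by a theorem of Hersch, Payne and Schiffer \cite{HPS}. Hersch \cite{Hersch} treated the first three eigenvalues on $\mathbb S^2$, and his argument applies to the first $N+1$ eigenvalues in any dimension; compare \cite{CY95,PA}. Quantitative forms of Hersch's inequalities on $\mathbb S^2$ were obtained in \cite{KNPS,WZ}. For $N\geq3$ we know of no earlier sharp bound for a partial sum with more than $N+1$ terms. Our main result gives one for all but finitely many partial sums, together with the full Chang--Yang improvement.

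\begin{theorem}\label{main}
For every integer $N\geq3$ there is $k_0=k_0(N)$ with the following property. If $k\geq k_0$ and $g=e^{2u}g_0$ is a smooth metric with $\int e^{Nu}dw=1$ and $u\in\mathcal L_N$, then
\begin{equation}\label{mainineq}
\sum_{j=1}^k\frac1{\lambda_j(g)}\geq\sum_{j=1}^k\frac1{\lambda_j(g_0)}
+\int_{\SN}(e^{Nu}-1)P_N^{-1}(e^{Nu}-1)\,dw.
\end{equation}
Equality holds only for $u=0$.
\end{theorem}

A M\"obius transformation moves the center of mass to the origin without changing the spectrum. Hence the following consequence needs no constraint.

\begin{corollary}
Let $N\geq3$ and $k\geq k_0(N)$. Among the metrics conformal to $g_0$ with the same volume, $\sum_{j=1}^k\lambda_j(g)^{-1}$ is minimized exactly by the M\"obius pull-backs of $g_0$.
\end{corollary}

The next proposition is the counterpart of the optimality of $\alpha=\frac12$.

\begin{proposition}\label{optimal}
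For every $k\geq1$, inequality \eqref{mainineq} fails if its last term is multiplied by a constant larger than $1$.
\end{proposition}

\begin{remark}
Inequality \eqref{mainineq} also holds for $k=1$, by Lemma \ref{hersch}. We expect it to hold for every $k$, but we do not prove it for $2\leq k<k_0$. Our proof uses compactness and gives no value for $k_0$. It also uses Theorem \ref{CY}, so it is not an independent proof of that theorem.
\end{remark}

The point of Theorem \ref{main} is that $k_0$ does not depend on the metric. The convergence in Theorem \ref{Mor} is far from uniform. A metric may concentrate, it may oscillate below the wavelength of the $k$-th eigenfunction, or its deficit may be smaller than every power of $1/k$.

We treat concentration by cutting the measure into pieces and applying the inequality to each piece. The other two difficulties are handled by trial states whose errors are proportional to the deficit. The central estimate is Theorem \ref{tail}, which bounds the high modes of $\rho$ by the spectral deficit with no additive error.

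Several tools are classical. The comparison of eigenvalue sums by convexity and rotational averaging goes back to P\'olya and Schiffer \cite{PS}. Lemma \ref{berezin} is an inequality of Berezin--Lieb type \cite{Ber,Lieb}. The second-order estimate near a Fermi level is in the spirit of \cite{FLLS}.

\subsection{Outline of the paper}

Section \ref{prelim} restates the problem in terms of the logarithmic kernel. Section \ref{uniform} proves a lower bound with an additive constant, uniformly in $k$. The estimate of the high modes is in Section \ref{high}, and densities of bounded energy are treated in Section \ref{bounded}. Section \ref{final} completes the proof of Theorem \ref{main}. Proposition \ref{optimal} is proved in Appendix \ref{appA}, and three auxiliary lemmas in Appendix \ref{appB}.

\section{Preliminaries}\label{prelim}

From now on $N\geq3$. The letters $c,C$ denote positive constants depending only on $N$, and $\asymp$ means comparability up to such constants. Integrals are taken against $dw$. Unless stated otherwise, the norm of a function is its $L^2(dw)$ norm.

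A \emph{density} is a bounded function $\rho\geq0$ with $\int\rho=1$. It is \emph{centered} if $\int x\rho=0$. By Hersch's lemma \cite{Hersch}, every density has a centered push-forward under some M\"obius transformation.

\subsection{Gegenbauer polynomials}

Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$, let $f_\ell$ be the component of $f$ in $\mathcal H_\ell$, and let $\mathcal P_r=\bigoplus_{\ell\leq r}\mathcal H_\ell$. Put
\[
\Lambda_\ell=\ell(\ell+N-1),\qquad n_\ell=\binom{\ell+N-1}{N-1},\qquad d_\ell=\dim\mathcal H_\ell=n_\ell+n_{\ell-1},
\]
where $n_{-1}=0$. The projection onto $\mathcal H_\ell$ has kernel $d_\ell F_\ell(t)$. Here $t=x\cdot y$, and $F_\ell$ is the Gegenbauer polynomial normalized by $F_\ell(1)=1$. In particular, the projection onto $\mathcal P_r$ has norm at most $Cr^{N/2}$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. We have
\begin{equation}\label{rec}
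d_\ell\,tF_\ell=n_\ell F_{\ell+1}+n_{\ell-1}F_{\ell-1},
\end{equation}
and $F_\ell F_m$ is a convex combination of the $F_j$ with $|j-\ell|\leq m$.

We identify a kernel $K=\sum\widehat K(\ell)d_\ell F_\ell$ with the operator that acts on $\mathcal H_\ell$ by $\widehat K(\ell)$. Since $|F_\ell'|\leq\Lambda_\ell/N$, a nonnegative kernel with $\widehat K(0)=1$ satisfies
\begin{equation}\label{moment}
0\leq1-\widehat K(\ell)\leq\frac{\Lambda_\ell}N\big(1-\widehat K(1)\big).
\end{equation}
The next two lemmas are proved in Appendix \ref{appB}.

\begin{lemma}\label{jackson}
For each integer $r\geq1$ there is a nonnegative polynomial kernel $\Omega_r$ of degree at most $r$ which acts as an average of rotations and satisfies $\widehat\Omega_r(\ell)\geq\max\{0,1-C\ell^2/r^2\}$.
\end{lemma}

Fix $c_0\in(0,1)$ such that $\widehat\Omega_r(\ell)\geq\frac12$ for $\ell\leq c_0r$, and set $C_0=5/c_0$.

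\begin{lemma}\label{spread}
Let $\sigma\in\mathcal P_r$ have mean zero, where $r\leq C_0L$. If $Y$ runs through an orthonormal basis of $\mathcal H_L$, then
\[
\sum_Y\sum_{j>L}\|(\sigma Y)_j\|^2\geq c\,d_L\|\sigma\|^2.
\]
\end{lemma}

\subsection{The logarithmic kernel}

Let $G$ be $\frac{N!}2P_N^{-1}$ on functions of mean zero, and zero on constants. Its kernel is (see \cite{Beckner,GLWY2})
\[
G(x\cdot y)=N\log\frac1{|x-y|}+c_N=\sum_{\ell\geq1}\mu_\ell d_\ell F_\ell(x\cdot y),\qquad
\mu_\ell=\frac{N!\,\Gamma(\ell)}{2\,\Gamma(\ell+N)}.
\]
Here $c_N=N\int\log|x-y|\,dw(y)\leq\frac N2\log2$ by Jensen's inequality. Therefore
\begin{equation}\label{constants}
\mu_2=\frac1{2(N+1)},\qquad d_\ell\mu_\ell=\frac N2\Big(\frac1\ell+\frac1{\ell+N-1}\Big),\qquad -G(-1)\geq\frac N2\log2.
\end{equation}
Note that $E(\rho)=\iint G\,\rho\rho=\sum_{\ell\geq1}\mu_\ell\|\rho_\ell\|^2$.

Let $L^2_0(\rho)$ be the orthogonal complement of the constants in $L^2(\rho\,dw)$. The quadratic form $\iint G(x\cdot y)\phi(x)\phi(y)\rho(x)\rho(y)$ defines a compact positive definite operator $T_\rho$ on $L_0^2(\rho)$. Denote its eigenvalues by $\nu_1(\rho)\geq\nu_2(\rho)\geq\cdots>0$, and put
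\[
S_k(\rho):=\sum_{j=1}^k\nu_j(\rho),\qquad S_0(\rho):=0.
\]
For $\rho=e^{Nu}$ we have $\nu_j(\rho)=N!/(2\lambda_j(g))$. So \eqref{mainineq} reads $S_k(\rho)\geq S_k(1)+E(\rho)$.

A M\"obius transformation $\Phi$ with Jacobian $j_\Phi$ satisfies
\begin{equation}\label{mobius}
G(\Phi x\cdot\Phi y)=G(x\cdot y)-\tfrac12\log j_\Phi(x)-\tfrac12\log j_\Phi(y).
\end{equation}
Hence the $\nu_j$ are M\"obius invariant. By \eqref{constants} and $\dim\mathcal P_L\sim2L^N/N!$,
\begin{equation}\label{round}
S_k(1)-\log(k+1)\ \text{ converges as }k\to\infty.
\end{equation}

On $L_0^2(1)$ define
\[
A_\rho:=G^{1/2}\rho\,G^{1/2},\qquad v_\rho:=G^{1/2}\rho,\qquad K_\rho:=A_\rho-v_\rho\otimes v_\rho,
\]
so that $\|v_\rho\|^2=E(\rho)$. The map $Uf=G^{1/2}f-\int\rho\,G^{1/2}f$ into $L_0^2(\rho)$ satisfies $U^*U=K_\rho$ and $UU^*=T_\rho$. Thus the nonzero eigenvalues of $K_\rho$ are the $\nu_j(\rho)$.

By Ky Fan's principle, $S_k(\rho)$ is the maximum of $\Tr\gamma K_\rho$ over $0\leq\gamma\leq1$ with $\Tr\gamma\leq k$. For $\rho=1$ there is a maximizer commuting with rotations. The trace of $A_\rho$ on $\mathcal H_\ell$ equals $d_\ell\mu_\ell$ for every density, so this maximizer gives
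\begin{equation}\label{jensen}
S_k(\rho)\geq S_k(1)-E(\rho).
\end{equation}

\begin{lemma}\label{hersch}
If $\rho$ is centered, then
\[
\nu_1(\rho)\geq I(\rho):=\iint(x\cdot y)\,G(x\cdot y)\rho(x)\rho(y)\geq\mu_1+E(\rho).
\]
\end{lemma}

\begin{proof}
The coordinates $x_i$ lie in $L^2_0(\rho)$, their squared norms there add up to $1$, and $I(\rho)=\sum_i\langle x_i,T_\rho x_i\rangle$. This gives the first inequality. By \eqref{rec}, the kernel $tG$ has coefficient $\mu_1$ in degree $0$, and coefficient $\big(1+\frac{N}{(\ell-1)(\ell+N)}\big)\mu_\ell$ in degree $\ell\geq2$. Since $\rho_1=0$, the second inequality follows.
\end{proof}

We use Theorem \ref{CY} through the following dual form, proved in Appendix \ref{appB}.

\begin{lemma}\label{dual}
Let $f\geq0$ have finite entropy, with $\int f=1$, $\int xf=0$ and $f\not\equiv1$. Then $\Ent(f)>2E(f)$.
\end{lemma}

\subsection{A convex functional}

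For $0<\tau<\mu_2$, define $L=L(\tau)\geq2$ by $\mu_{L+1}\leq\tau<\mu_L$. Let $\Pi$ be the projection onto $\mathcal H_1\oplus\dots\oplus\mathcal H_L$, put $s_L=\sum_{\ell=1}^Ld_\ell\mu_\ell$, and set
\[
B_\tau(\rho):=\sum_j(\nu_j(\rho)-\tau)_+-\sum_j(\nu_j(1)-\tau)_++E(\rho).
\]

\begin{lemma}\label{B}
The functional $B_\tau$ has the following properties.
\begin{enumerate}
\item[(a)] $B_\tau(\rho)\geq\Tr(\gamma-\Pi)(A_\rho-\tau)$ for every $\gamma$ of finite rank with $0\leq\gamma\leq1$.
\item[(b)] $B_\tau$ is convex and nonnegative, $B_\tau(1)=0$, and $B_\tau(\Omega_r\rho)\leq B_\tau(\rho)$.
\item[(c)] If $V\subset L^2(\rho\,dw)$ contains the constants and $\dim V=\dim\mathcal P_L$, then $B_\tau(\rho)\geq\Tr_VG-s_L$. Here $\Tr_VG$ is the trace on $V$ of the form $\iint G\,\phi\phi\,\rho\rho$.
\item[(d)] If $\tau=\nu_k(\rho)$, then $B_\tau(\rho)\leq S_k(\rho)-S_k(1)+E(\rho)$.
\end{enumerate}
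\end{lemma}

\begin{proof}
We have $\sum_j(\nu_j(1)-\tau)_+=\Tr\Pi(A_\rho-\tau)$ for every density $\rho$. Hence
\[
B_\tau(\rho)=\sup_\gamma\Big\{\Tr(\gamma-\Pi)(A_\rho-\tau)+\langle v_\rho,(1-\gamma)v_\rho\rangle\Big\},
\]
with $\gamma$ as in (a). This proves (a) and nonnegativity. It also exhibits $B_\tau$ as a supremum of convex functions of $\rho$. Since $B_\tau$ is rotation invariant, (b) follows.

For every $k$ we have $\sum_j(\nu_j-\tau)_+\geq S_k-k\tau$, with equality when $\nu_{k+1}\leq\tau\leq\nu_k$. This gives (d). For $k=\dim\mathcal P_L-1$ it gives $B_\tau(\rho)\geq S_k(\rho)+E(\rho)-s_L$. Then (c) follows because $\Tr_VG\leq E(\rho)+S_k(\rho)$.
\end{proof}

\section{A uniform lower bound}\label{uniform}

Let $\{Q\}$ be a finite measurable partition of $\SN$. Put $m_Q=\int_Q\rho$, discard the cells with $m_Q=0$, and let $\rho_Q=\rho\mathbf 1_Q/m_Q$. Then $L_0^2(\rho)$ is the orthogonal sum of the spaces $L_0^2(\rho_Q)$ and the space of step functions of mean zero. The compression of $T_\rho$ to $L^2_0(\rho_Q)$ is $m_QT_{\rho_Q}$. Let $V_0$ be any space of step functions of mean zero. If $\dim V_0+\sum k_Q\leq k$, Ky Fan's principle gives
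\begin{equation}\label{block}
S_k(\rho)\geq\Tr_{V_0}T_\rho+\sum_Qm_QS_{k_Q}(\rho_Q).
\end{equation}

\begin{proposition}\label{rough}
For every density $\rho$ and every $k\geq1$,
\[
S_k(\rho)\geq S_k(1)+\tfrac14\nu_1(\rho)-C.
\]
\end{proposition}

\begin{proof}
Fix $K\geq2$. Let $b_K$ be the supremum of $\log(k+1)-S_k(\rho)$ over $0\leq k\leq K$ and all densities. Clearly $b_K\leq\log(K+1)$. We bound $b_K$ independently of $K$.

Let $2\leq k\leq K$, and let $\phi$ be a normalized eigenfunction of $T_\rho$ for $\nu_1=\nu_1(\rho)$. It is bounded, so the sets $Q_j=\{j\leq\phi<j+1\}$, $j\in\mathbb Z$, form a finite partition. Since $\sum j^2m_{Q_j}\leq4$, Jensen's inequality gives
\[
-\sum_Qm_Q\log m_Q\leq4+\log\sum_{j\in\mathbb Z}e^{-j^2}.
\]
Let $\bar\phi$ be the projection of $\phi$ onto the step functions. In $L^2(\rho\,dw)$ we have $\|\bar\phi\|\leq1$ and $\|\phi-\bar\phi\|\leq\frac12$, and hence $\|T_\rho^{1/2}\bar\phi\|\geq\frac12\sqrt{\nu_1}$. Apply \eqref{block} with $V_0=\mathbb R\bar\phi$ and $k_Q=\lfloor m_Q(k-1)\rfloor$. This yields
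\begin{equation}\label{r1}
S_k(\rho)\geq\frac{\nu_1}4+\sum_Qm_Q\log\big(m_Q(k-1)\big)-b_K\geq\log(k+1)+\frac{\nu_1}4-b_K-C.
\end{equation}

On the other hand, apply \eqref{round}, \eqref{jensen} and Lemma \ref{hersch} to a centered M\"obius image of $\rho$. We get
\begin{equation}\label{r2}
S_k(\rho)\geq\log(k+1)-\nu_1-C.
\end{equation}
Adding \eqref{r1} and \eqref{r2} with weights $\frac45$ and $\frac15$ eliminates $\nu_1$. Thus $b_K\leq\max\{\log2,\frac45b_K+C\}$, and so $b_K\leq C$. The proposition now follows from \eqref{r1} and \eqref{round}; the case $k=1$ is trivial.
\end{proof}

\section{A weighted $\ell^2$ estimate of the high modes}\label{high}

This section is devoted to the following estimate.

\begin{theorem}\label{tail}
Let $\rho$ be a density and $B=B_\tau(\rho)$. For $2\leq n\leq L(\tau)$,
\[
\sum_{\ell>n}\mu_\ell\|\rho_\ell\|^2\leq\frac{C(B+B^2)}{\log n}.
\]
\end{theorem}

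\subsection{Frequency windows}

A \emph{window} is a nonzero finitely supported sequence $\beta=(\beta_\ell)_{\ell\geq1}$ with values in $[0,1]$. We also regard it as the operator acting on $\mathcal H_\ell$ by $\beta_\ell$. A window is \emph{upper} if it is supported in $\{\ell>L\}$, and \emph{lower} if it is supported in $\{\ell\leq L\}$. Put $b_\ell=\beta_\ell\sqrt{\mu_\ell}$, $b_0=0$, and
\[
\kappa_\beta=\sum_\ell d_\ell b_\ell^2,\qquad
\omega_\beta=\frac1{\kappa_\beta}\Big(\sum_\ell b_\ell d_\ell F_\ell\Big)^2,\qquad
\theta_\beta=\frac\tau{\kappa_\beta}\sum_\ell d_\ell\beta_\ell^2.
\]
Then $\theta_\beta$ is a weighted mean of $\tau/\mu_\ell$ over the support of $\beta$. The kernel $\omega_\beta$ is nonnegative, $\widehat\omega_\beta(0)=1$, and \eqref{rec} gives
\begin{equation}\label{spreadw}
\kappa_\beta\big(1-\widehat\omega_\beta(1)\big)=\sum_{\ell\geq0}n_\ell(b_{\ell+1}-b_\ell)^2.
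\end{equation}

For integers $2\leq W\leq a$, let $\beta^{a,W}$ be the window equal to $\sin\frac{\pi(\ell-a)}W$ for $a<\ell<a+W$, and to $0$ elsewhere. For this window, \eqref{moment} and \eqref{spreadw} give
\begin{equation}\label{sine}
\kappa_\beta\asymp\frac Wa,\qquad 0\leq1-\widehat\omega_\beta(\ell)\leq\frac{C\ell^2}{W^2}.
\end{equation}

\begin{lemma}\label{berezin}
For any finite family of upper and lower windows with disjoint supports,
\[
B_\tau(\rho)\geq\sum_{\beta\text{ upper}}\kappa_\beta\int(\omega_\beta\rho-\theta_\beta)_+
+\sum_{\beta\text{ lower}}\kappa_\beta\int(\theta_\beta-\omega_\beta\rho)_+.
\]
\end{lemma}

\begin{proof}
For functions $0\leq\chi_\beta\leq1$, the operator
\[
\gamma=\Pi+\sum_{\text{upper}}\beta\chi_\beta\beta-\sum_{\text{lower}}\beta\chi_\beta\beta
\]
satisfies $0\leq\gamma\leq1$. Moreover,
\[
\Tr\beta\chi_\beta\beta(A_\rho-\tau)=\kappa_\beta\int\chi_\beta(\omega_\beta\rho-\theta_\beta).
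\]
Apply Lemma \ref{B}(a) and optimize over the $\chi_\beta$.
\end{proof}

\subsection{Polynomial densities}

\begin{lemma}\label{poly}
Let $2\leq r\leq C_0L$, let $f=1+\sigma\in\mathcal P_r$ be a density, and put $B=B_\tau(f)$. Then
\[
r^{-N}\|\sigma\|^2\leq C\Big(\frac B{r^{1/4}}+\frac{B^2}{(\log r)^2}\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Small amplitudes.} We claim that
\begin{equation}\label{small}
\min\{\|\sigma\|^2,\|\sigma\|\}\leq Cr^{\frac N2+1}B.
\end{equation}
By convexity, $B_\tau(1+s\sigma)\leq sB$ for $0\leq s\leq1$. So we may assume $0<\|\sigma\|\leq1$. Recall that $\|\sigma\|_\infty\leq Cr^{N/2}\|\sigma\|$. We distinguish two cases, with a large constant $C_1$ fixed in the first.

\emph{Case 1: $\|\sigma\|\geq C_1r/L$.} Let $W=\lfloor c_1L\|\sigma\|\rfloor$. We use the upper window $\beta^{L,W}$ and the lower window $\beta^{L-W,W}$, marked by the signs $+$ and $-$. Choose $c_1\leq\frac12$ so small that
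\[
|\theta_\pm-1|\leq CW/L\leq\tfrac14\|\sigma\|.
\]
Then choose $C_1$ so large that $W\geq2$ and, by \eqref{sine}, $\|\omega_\pm\sigma-\sigma\|\leq\frac18\|\sigma\|$. Note that $\kappa_\pm\asymp\|\sigma\|$.

Let $\sigma^\pm$ be the positive and negative parts of $\sigma$. Multiplying the integrands in Lemma \ref{berezin} by $\sigma^\pm/\|\sigma\|_\infty\leq1$, we obtain
\[
B\geq\frac{c\|\sigma\|}{\|\sigma\|_\infty}\int\Big(\sigma^+\,\omega_+\sigma-\sigma^-\,\omega_-\sigma-\tfrac14\|\sigma\|\,|\sigma|\Big)
\geq cr^{-\frac N2}\|\sigma\|^2.
\]

\emph{Case 2: $\|\sigma\|<C_1r/L$.} Let $\mathcal A$ be the compression of $A_f-\tau$ to $\mathcal H_L\oplus\dots\oplus\mathcal H_{L+r}$. In this range $\mu_\ell\asymp\tau$ and $|\mu_\ell-\tau|\leq C\tau r/L$. Hence
\[
\|\mathcal A\|_{\rm op}\leq C\tau\big(r/L+\|\sigma\|_\infty\big)\leq C\tau r^{\frac N2+1}/L.
\]
Let $P$ be the projection onto $\mathcal H_L$, and let $P'$ be the positive spectral projection of $\mathcal A$. Use Lemma \ref{B}(a) with $\gamma=\Pi-P+P'$, and compute in an eigenbasis of $\mathcal A$:
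\[
B\geq\Tr(P'-P)\mathcal A=\Tr|\mathcal A|(P'-P)^2
\geq\frac{\|(P'-P)\mathcal A\|_{\rm HS}^2}{\|\mathcal A\|_{\rm op}}
\geq\frac{\|[P,\mathcal A]\|_{\rm HS}^2}{4\|\mathcal A\|_{\rm op}}.
\]
The last step uses $[P',\mathcal A]=0$. By Lemma \ref{spread}, $\|[P,\mathcal A]\|_{\rm HS}^2\geq c\tau^2d_L\|\sigma\|^2$. Since $\tau d_L\asymp1/L$, this proves \eqref{small}.

\textbf{Step 2: Large amplitudes.} Consider the upper windows $\beta^{2^iL,2^iL}$, which have disjoint supports, and mark them by $i$. They satisfy $\kappa_i\asymp1$ and $\theta_i\leq C2^{iN}$. By \eqref{sine}, there is $i_0=i_0(N)$ such that $\widehat\omega_i(\ell)\geq\frac12$ for $i\geq i_0$ and $\ell\leq C_0L$.

There are at least $c\log r$ indices with $i_0\leq i\leq i_0+\frac1{2N}\log_2r$. By Lemma \ref{berezin}, one of them satisfies
\[
\int(\omega_if-\theta_i)_+\leq\frac{CB}{\log r},\qquad\theta_i\leq Cr^{1/2}.
\]
Write $\omega_if=\min\{\omega_if,\theta_i\}+(\omega_if-\theta_i)_+$ and project onto $\mathcal P_r$. The first summand has norm at most $\theta_i^{1/2}$. Therefore
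\begin{equation}\label{large}
\|f\|\leq2\|\omega_if\|\leq Cr^{1/4}+\frac{Cr^{N/2}B}{\log r}.
\end{equation}
If the second term on the right is the larger one, the lemma follows. Otherwise $\|\sigma\|\leq Cr^{1/4}$, and \eqref{small} gives $\|\sigma\|^2\leq Cr^{\frac N2+\frac54}B$. This suffices, because $\frac N2+\frac54\leq N-\frac14$ for $N\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
\textbf{Step 1: The degrees $n<\ell\leq2L$.} For $n\leq R<2L$, let $r=\lceil2R/c_0\rceil\leq C_0L$. Lemmas \ref{B}(b) and \ref{poly} give
\[
\sum_{R<\ell\leq2R}\mu_\ell\|\rho_\ell\|^2\leq CR^{-N}\|\Omega_r\rho-1\|^2\leq C\Big(\frac B{R^{1/4}}+\frac{B^2}{(\log R)^2}\Big).
\]
The sum over $R=n,2n,4n,\dots$ is at most $C(B+B^2)/\log n$.

\textbf{Step 2: The degrees $\ell>2L$.} Let $G_>=\sum_{\ell>L}\mu_\ell d_\ell F_\ell$ and $V=\mathcal P_L\subset L^2(\rho\,dw)$. On $L^2(\rho\,dw)$, the kernel $G-G_>$ defines an operator with range in $V$ and trace $s_L$. So Lemma \ref{B}(c) gives $B\geq\Tr_VG_>$.

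The kernel $\Omega_L$ also defines a self-adjoint operator on $L^2(\rho\,dw)$ with range in $V$. By Schur's test, its norm is at most $\|\Omega_L\rho\|_\infty$. Since $G_>$ is positive semidefinite,
\[
\|\Omega_L\rho\|_\infty\,B\geq\iint\Omega_L(x\cdot y)\,G_>(x\cdot y)\rho(x)\rho(y).
\]
Put $D=\sum_jd_j\widehat\Omega_L(j)$, so that $D\geq cL^N$. The function $\Omega_LF_\ell/D$ is a convex combination of the $F_j$ with $|j-\ell|\leq L$. Hence the product $\Omega_LG_>$ has nonnegative coefficients, and its coefficient of degree $\ell>2L$ is at least $D\mu_{\ell+L}\geq cL^N\mu_\ell$. Using \eqref{large} for $f=\Omega_L\rho$, we conclude that
\[
\sum_{\ell>2L}\mu_\ell\|\rho_\ell\|^2\leq CL^{-N}\|\Omega_L\rho\|_\infty B\leq CL^{-\frac N2}\|\Omega_L\rho\|\,B\leq\frac{C(1+B)B}{\log L}.\qedhere
\]
\end{proof}

\section{Densities of bounded energy}\label{bounded}

Theorem \ref{tail} reduces the study of densities of bounded energy to polynomials of a fixed degree. We need two lower bounds for these. The first is effective away from the constant density, and the second near it.

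\begin{lemma}\label{lsc}
Fix $r$. If $\tau_i\to0$ and the densities $f_i\in\mathcal P_r$ converge to $f$, then $\liminf B_{\tau_i}(f_i)\geq\Ent(f)$.
\end{lemma}

\begin{proof}
Fix numbers $0<a_0<\dots<a_m$, one of which is $1$. In Lemma \ref{berezin}, use the indicator windows of the sets $\{\ell:a_j<(\ell/L)^N\leq a_{j+1}\}$.

As $L\to\infty$, the $j$-th window satisfies $\kappa_\beta\to\log(a_{j+1}/a_j)$ by \eqref{constants}, and the limit points of $\theta_\beta$ lie in $[a_j,a_{j+1}]$. The right side of \eqref{spreadw} is $O(1/L)$, so $\omega_\beta f_i\to f$ uniformly. We thus obtain Riemann sums as lower bounds. Refining and extending the partition gives
\[
\liminf B_{\tau_i}(f_i)\geq\int\Big(\int_0^1(a-f)_+\frac{da}a+\int_1^\infty(f-a)_+\frac{da}a\Big)=\int(f\log f-f+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{local}
Fix $r$. There is $C_r>0$ such that, for $L(\tau)\geq2r$ and $\sigma\in\mathcal P_r$ with mean zero and $\|\sigma\|\leq1/C_r$,
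\[
B_\tau(1+\sigma)\geq\Big(\frac{N+2}{6N}-C_r\|\sigma\|-\frac{C_r}L\Big)\|\sigma\|^2.
\]
\end{lemma}

\begin{proof}
In this proof the $O$-terms depend on $r$ and $N$ only. Put
\[
\rho=1+\sigma,\qquad\eta=\frac{N+2}{3N},\qquad f=\frac{1+\frac12(1-\eta)\sigma}{\|1+\frac12(1-\eta)\sigma\|}.
\]
Following Moser \cite{Moser}, solve $\Delta\psi=f^2-\rho$, and let $\Psi$ be the time-one map of the vector field $\nabla\psi/((1-s)f^2+s\rho)$, $0\leq s\leq1$. Then $\Psi$ pushes $f^2dw$ forward to $\rho\,dw$. The construction is smooth in $\sigma$ and commutes with rotations.

The map $p\mapsto(p/f)\circ\Psi^{-1}$ embeds $\mathcal P_L$ isometrically in $L^2(\rho\,dw)$. Its image $V$ contains the constants, since $f\in\mathcal P_L$. With $Z_L=\sum_{\ell=0}^Ld_\ell F_\ell$, we have
\begin{equation}\label{twoterms}
\Tr_VG=\iint Z_LG\,f(x)f(y)+N\iint Z_L\,f(x)f(y)\log\frac{|x-y|}{|\Psi x-\Psi y|}.
\end{equation}

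\textbf{Step 1: The first integral.} By the Funk--Hecke formula and $\|f\|=1$, it equals
\[
s_L+\sum_{j=1}^r\|f_j\|^2\iint Z_LG\,(F_j-1).
\]
The polynomial $F_j-1$ is divisible by $1-t$, and \eqref{rec} gives $(1-t)Z_L=n_L(F_L-F_{L+1})$. So each double integral here is $O(n_L\mu_{L-r})=O(1/L)$. Hence the first integral in \eqref{twoterms} is $s_L+O(\|\sigma\|^2/L)$.

\textbf{Step 2: The second integral.} Write $y=x\cos\vartheta+e\sin\vartheta$, where $e$ is a unit tangent vector at $x$. The function
\[
Nf(x)f(y)\log\frac{|x-y|}{|\Psi x-\Psi y|}
\]
is smooth in $(x,e,\vartheta,\sigma)$, including at $\vartheta=0$. Its average $a_\sigma(\vartheta)$ over $(x,e)$ is even and $2\pi$-periodic, so it is a smooth zonal function.

We have $a_0=0$. For fixed $\vartheta$, the derivative of $a_\sigma(\vartheta)$ at $\sigma=0$ is a rotation invariant linear functional on polynomials of mean zero, so it vanishes too. Therefore $a_\sigma=O(\|\sigma\|^2)$ in every $C^m$ norm. The second term in \eqref{twoterms} is the $L$-th partial sum, at the pole, of the spherical harmonic expansion of $a_\sigma$. It thus equals $a_\sigma(0)+O(\|\sigma\|^2/L)$.

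\textbf{Step 3: The value $a_\sigma(0)$.} Write the singular values of $d\Psi$ as $j^{1/N}\exp(h_i)$, where $j=f^2/(\rho\circ\Psi)$ is the Jacobian and $\sum_ih_i=0$. The average of $\log|d\Psi\,e|$ over unit vectors $e$ is
\[
\frac1N\log j+\Big(\frac1N-\frac2{N(N+2)}\Big)|h|^2+O(|h|^3).
\]
Consequently
\[
a_\sigma(0)=\Ent(\rho)-\Ent(f^2)-\frac N{N+2}\int|h|^2+O(\|\sigma\|^3).
\]
To first order, the $h_i$ are the eigenvalues of the traceless Hessian of $\psi$, and $\Delta\psi=-\eta\sigma$. Bochner's formula gives $\int|\nabla^2\psi|^2\leq\int(\Delta\psi)^2$. Hence $\int|h|^2\leq\frac{N-1}N\eta^2\|\sigma\|^2+O(\|\sigma\|^3)$, and
\[
a_\sigma(0)\geq\Big(\frac12-\frac{(1-\eta)^2}2-\frac{N-1}{N+2}\eta^2\Big)\|\sigma\|^2+O(\|\sigma\|^3).
\]
The coefficient in parentheses equals $\frac{N+2}{6N}$. Lemma \ref{B}(c) completes the proof.
\end{proof}

\begin{proposition}\label{compact}
For every $A>0$ there is $k(A)$ such that
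\[
S_k(\rho)>S_k(1)+E(\rho)
\]
for all $k\geq k(A)$ and all centered densities with $0<E(\rho)\leq A$.
\end{proposition}

\begin{proof}
Suppose that the inequality fails for centered densities $\rho^{(i)}$ and integers $k_i\to\infty$. Write $E_i=E(\rho^{(i)})\in(0,A]$ and $\tau_i=\nu_{k_i}(\rho^{(i)})$. Then $\tau_i\leq(S_{k_i}(1)+A)/k_i\to0$. By Lemma \ref{B}(b) and (d),
\begin{equation}\label{c1}
B_{\tau_i}(\Omega_r\rho^{(i)})\leq B_{\tau_i}(\rho^{(i)})\leq2E_i\qquad\text{for all }r.
\end{equation}
Theorem \ref{tail} gives, for each $n\geq2$ and all large $i$,
\begin{equation}\label{c2}
\sum_{\ell>n}\mu_\ell\|\rho^{(i)}_\ell\|^2\leq\frac{C(1+A)}{\log n}E_i.
\end{equation}
After passing to a subsequence, $E_i\to E_\infty$ and $\rho^{(i)}dw$ converges weakly to a centered probability measure $\rho^\infty$.

\emph{Case 1: $E_\infty>0$.} By \eqref{c2}, $\sum_\ell\mu_\ell\|\rho^\infty_\ell\|^2=E_\infty$. Lemma \ref{lsc} and \eqref{c1} give $\Ent(\Omega_r\rho^\infty)\leq2E_\infty$ for every $r$. Let $r\to\infty$. By lower semicontinuity of the entropy, $\rho^\infty$ is absolutely continuous and $\Ent(\rho^\infty)\leq2E(\rho^\infty)$. This contradicts Lemma \ref{dual}.

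\emph{Case 2: $E_\infty=0$.} Given $\varepsilon\in(0,1)$, choose $n$ so that the right side of \eqref{c2} is at most $\varepsilon E_i$. Then choose $r$ so that $\widehat\Omega_r(\ell)\geq1-\varepsilon$ for $\ell\leq n$. The polynomials $\sigma_i=\Omega_r\rho^{(i)}-1$ tend to $0$. Since $\rho^{(i)}$ is centered,
\[
\|\sigma_i\|^2\geq(1-\varepsilon)^2\sum_{\ell=2}^n\|\rho^{(i)}_\ell\|^2\geq\frac{(1-\varepsilon)^3}{\mu_2}E_i.
\]
Lemma \ref{local}, \eqref{c1} and \eqref{constants} now give
\[
2\geq(1-\varepsilon)^3\frac{(N+1)(N+2)}{3N}.
\]
This is false for small $\varepsilon$, because $(N+1)(N+2)-6N=(N-1)(N-2)>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

It remains to treat densities of large energy. Let $M(\rho)\leq1$ be the largest eigenvalue of the matrix $\big(\int x_ix_j\rho\big)$.

\begin{lemma}\label{cells}
Let $\rho$ be centered, and let $\{Q\}$ be a partition of $\SN$ into $n$ cells of diameter at most $h$. For $k\geq4n$ put $k_Q=1+\lfloor m_Q(k-2n)\rfloor$. Then
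\[
S_k(\rho)\geq\frac{I(\rho)}{\min\{1,M(\rho)+h\}}+\sum_Qm_Q\Big(S_{k_Q}(\rho_Q)-(N+1)h\,\nu_1(\rho_Q)\Big).
\]
\end{lemma}

\begin{proof}
We work in $L_0^2(\rho)$. Let $P$ be the projection onto the space $V_0$ of all step functions of mean zero. Let $P_Y$ be the projection onto the span $Y$ of the functions $(1-P)x_i$. Put $q=\min\{1,M(\rho)+h\}$.

Let $a$ be a unit vector, and let $z$ be the mean of $a\cdot x$ with respect to $\rho_Q$. The corresponding variance is at most $(\sup_Qa\cdot x-z)(z-\inf_Qa\cdot x)$. This is at most $h^2$, and also at most $h(1-|z|)\leq h(1-z^2)$. Summing over the cells gives
\[
\|P(a\cdot x)\|^2+h^{-1}\|(1-P)(a\cdot x)\|^2\leq q.
\]
So the map $a\mapsto(P+hP_Y)^{-1/2}(a\cdot x)$ into $V_0\oplus Y$ has norm at most $\sqrt q$. Passing to its adjoint, we get $\sum_ix_i\otimes x_i\leq q(P+hP_Y)$. Therefore
\[
I(\rho)\leq q\big(\Tr_{V_0}T_\rho+h\Tr_YT_\rho\big).
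\]

Each $\phi\in Y$ is a sum $\sum_Q\phi_Q$ with $\phi_Q\in L_0^2(\rho_Q)$, and hence
\[
\|T_\rho^{1/2}\phi\|\leq\sum_Q\big(m_Q\nu_1(\rho_Q)\big)^{1/2}\|\phi_Q\|.
\]
By the Cauchy--Schwarz inequality, $\Tr_YT_\rho\leq(N+1)\sum_Qm_Q\nu_1(\rho_Q)$. Since $\dim V_0+\sum k_Q\leq k$, the lemma follows from \eqref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Minimality of the round metric.} For centered $\rho$, Proposition \ref{rough} and Lemma \ref{hersch} give $S_k(\rho)\geq S_k(1)+\frac14E(\rho)-C$. Apply Proposition \ref{compact} with $A=4C$ and use M\"obius invariance. We obtain $k_1=k_1(N)$ such that
\[
S_k(\rho)\geq S_k(1)\qquad\text{for all densities and all }k\geq k_1.
\]
A convex combination of this inequality and Proposition \ref{rough} gives, for $0<\varepsilon\leq1$ and every density,
\begin{equation}\label{eps}
S_k(\rho)-\frac\varepsilon4\nu_1(\rho)\geq S_k(1)-
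\begin{cases}C\varepsilon,&k\geq k_1,\\ C,&k\geq1.\end{cases}
\end{equation}

\textbf{Step 2: Concentration at two antipodal points.} Suppose that the theorem is false. Then there are a sequence $k\to\infty$ and centered densities $\rho=\rho^{(k)}\not\equiv1$ with
\begin{equation}\label{contra}
S_k(\rho)\leq S_k(1)+E(\rho).
\end{equation}
By Proposition \ref{compact}, $E(\rho)\to\infty$. We may assume that $\rho\,dw$ converges weakly to a centered probability measure $\rho^\infty$.

Fix $\varepsilon\in(0,1]$ and a partition into cells of diameter at most $h=\varepsilon/(4N+4)$. For large $k$ we have $k_Q\geq m_Qk/2$. So \eqref{eps} and \eqref{round} show that every cell satisfies
\begin{equation}\label{light}
S_{k_Q}(\rho_Q)-\frac\varepsilon4\nu_1(\rho_Q)\geq S_k(1)+\log m_Q-C.
\end{equation}
If $M(\rho^\infty)<1$, choose $\varepsilon$ so small that $M(\rho^\infty)+h<q$ for some $q<1$. Lemmas \ref{cells} and \ref{hersch} then give $S_k(\rho)\geq S_k(1)+E(\rho)/q-O(1)$, which contradicts \eqref{contra}.

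Hence $\int(a\cdot x)^2d\rho^\infty=1$ for some unit vector $a$. Since $\rho^\infty$ is centered, $\rho^\infty=\frac12(\delta_a+\delta_{-a})$.

\textbf{Step 3: Exclusion of the two-point limit.} Choose the partition so that $a$ and $-a$ are interior points of two cells. Their masses tend to $\frac12$. By \eqref{eps} and \eqref{round}, these two cells satisfy
\[
S_{k_Q}(\rho_Q)-\frac\varepsilon4\nu_1(\rho_Q)\geq S_k(1)-\log2-C\varepsilon-o(1).
\]
The masses of the other cells tend to $0$, and for them we use \eqref{light}. Finally, $(1-t)G(t)$ is continuous on $[-1,1]$, so
\[
E(\rho)-I(\rho)=\iint(1-x\cdot y)G(x\cdot y)\rho(x)\rho(y)\longrightarrow G(-1).
\]
Lemma \ref{cells} and \eqref{constants} therefore yield
\[
\liminf\big(S_k(\rho)-S_k(1)-E(\rho)\big)\geq-G(-1)-\log2-C\varepsilon\geq\frac{N-2}2\log2-C\varepsilon.
\]
For small $\varepsilon$ this contradicts \eqref{contra}.

Thus, for all large $k$, we have $S_k(\rho)>S_k(1)+E(\rho)$ for every centered density $\rho\not\equiv1$. Taking $\rho=e^{Nu}$ proves the theorem.
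\end{proof}

\appendix

\section{Optimality of the constant}\label{appA}

\begin{proof}[Proof of Proposition \ref{optimal}]
For $0<s<1$ put
\[
\rho^\pm(x)=\Big(\frac{\sqrt{1-s^2}}{1\mp sx_1}\Big)^N,\qquad\rho=\frac{\rho^++\rho^-}2.
\]
The densities $\rho^\pm$ are M\"obius Jacobians, so $S_k(\rho^\pm)=S_k(1)$. The density $\rho$ is smooth, positive and centered. As $s\to1$ it concentrates at two points, so $E(\rho)\to\infty$.

With $b=\frac12(v_{\rho^+}-v_{\rho^-})$ we have
\[
K_\rho=\tfrac12K_{\rho^+}+\tfrac12K_{\rho^-}+b\otimes b,\qquad
\|b\|^2=E(\rho)-\iint G\,\rho^+\rho^-\leq E(\rho)-G(-1).
\]
The sum of the $k$ largest eigenvalues is subadditive. Hence $S_k(\rho)\leq S_k(1)+E(\rho)-G(-1)$, and the proposition follows.
\end{proof}

\section{Technicalities}\label{appB}

\begin{proof}[Proof of Lemma \ref{jackson}]
Let $D=\dim SO(N+1)$, and fix an integer $p$ with $2p>D+2$. Put $n=\lfloor r/p\rfloor+1$. For $R\in SO(N+1)$ define $\vartheta\in[0,\pi]$ by $\cos\vartheta=\operatorname{tr}R/(N+1)$, so that $\vartheta\asymp|R-\mathrm{Id}|$. Let $\varphi(R)$ be the probability density proportional to
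\[
\Big(\frac{\sin(n\vartheta/2)}{\sin(\vartheta/2)}\Big)^{2p},
\]
and set $Hf(x)=\int f(Rx)\varphi(R)\,dR$.

The function $\varphi$ is invariant under conjugation and inversion. So $H$ is self-adjoint and commutes with rotations. Moreover, $\varphi$ is a polynomial of degree $p(n-1)\leq r$ in the entries of $R$, so $H$ vanishes on $\mathcal H_\ell$ for $\ell>r$. The set $\{\vartheta\leq s\}$ has Haar measure comparable to $s^D$ for $s\leq\pi$. Therefore
\[
1-\widehat H(1)=\int(1-\cos\vartheta)\varphi\,dR\leq Cn^{-2}.
\]
By \eqref{moment}, $\Omega_r=H\circ H$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spread}]
The left side is a rotation invariant quadratic form in $\sigma$. So we may assume that $\sigma\in\mathcal H_\ell$, with $1\leq\ell\leq C_0L$ and $\|\sigma\|=1$. The addition theorem gives
\[
\sum_YY^2=d_L,\qquad\sum_YY\nabla Y=0,\qquad\sum_Y\nabla Y\otimes\nabla Y=\frac{d_L\Lambda_L}Ng_0.
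\]
Thus $p_j=d_L^{-1}\sum_Y\|(\sigma Y)_j\|^2$ is a probability distribution on $\{|j-L|\leq\ell\}$. Put $\xi_j=\Lambda_j-\Lambda_L-\Lambda_\ell$. Since $(-\Delta-\Lambda_L-\Lambda_\ell)(\sigma Y)=-2\nabla\sigma\cdot\nabla Y$, we have
\[
\sum_jp_j\xi_j=0,\qquad\sum_jp_j\xi_j^2=\frac{4\Lambda_L\Lambda_\ell}N\geq cL^2\ell^2.
\]
Also $|\xi_j|\leq CL\ell$ whenever $p_j\neq0$. It follows that
\[
cL^2\ell^2\leq CL\ell\sum_jp_j|\xi_j|=2CL\ell\sum_jp_j(\xi_j)_+\leq2C^2L^2\ell^2\sum_{j>L}p_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{dual}]
Since $f$ has finite entropy, $Gf$ is bounded and $0<E(f)<\infty$. The function $\Phi\mapsto\int e^{4Gf}/j_\Phi$ tends to infinity as $\Phi$ leaves the compact subsets of the M\"obius group. Let $\Phi$ be a minimizer. Composing $\Phi$ with the flows of the fields $\nabla x_i$ and differentiating, we see that the measure $\Phi_*(e^{4Gf}j_\Phi^{-1}dw)$ is centered.

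Let $\tilde f\,dw=\Phi_*(f\,dw)$ and $\phi=4G\tilde f$. By \eqref{mobius}, the measure above is a multiple of $e^\phi dw$. Moreover,
\[
\Ent(\tilde f)=\Ent(f)+\delta,\qquad E(\tilde f)=E(f)+\delta,\qquad\text{where }\ \delta=-\int f\log j_\Phi.
\]
We can write $j_\Phi=(1-s^2)^{N/2}(1-s\,a\cdot x)^{-N}$ with $|a|=1$ and $0\leq s<1$. So $\log j_\Phi$ is a convex function of $a\cdot x\in[-1,1]$ with opposite values at the endpoints. Since $f$ is centered, this gives $\delta\geq0$.

In particular $0<E(\tilde f)<\infty$, so $\phi/N$ is a non-constant element of $\mathcal L_N$ with mean zero. Theorem \ref{CY} gives
\[
\log\int e^\phi<\frac1{4\,N!}\int\phi P_N\phi=2E(\tilde f).
\]
By Jensen's inequality, $\Ent(\tilde f)\geq\int\tilde f\phi-\log\int e^\phi>2E(\tilde f)$. Hence $\Ent(f)>2E(f)+\delta\geq2E(f)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beckner}
W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

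\bibitem{Ber}
F.~A.~Berezin, \emph{Covariant and contravariant symbols of operators}, Math. USSR-Izv. \textbf{6} (1972), 1117--1151.

\bibitem{CL}
E.~Carlen and M.~Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90--104.

\bibitem{CY87}
S.-Y.~A.~Chang and P.~C.~Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. \textbf{159} (1987), 215--259.

\bibitem{CY95}
S.-Y.~A.~Chang and P.~C.~Yang, \emph{Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. (2) \textbf{142} (1995), 171--212.

\bibitem{FLLS}
R.~L.~Frank, M.~Lewin, E.~H.~Lieb, and R.~Seiringer, \emph{A positive density analogue of the Lieb--Thirring inequality}, Duke Math. J. \textbf{162} (2013), 435--495.

\bibitem{GHLWXY}
C.~Gui, Y.~Hu, T.~Li, J.~Wei, Z.~Xie, and Z.~Ye, \emph{Rigidity of a $Q$-curvature-type problem on $\mathbb S^N$ in every dimension $N\geq3$}, arXiv:2610.11338.

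\bibitem{GLWY1}
C.~Gui, T.~Li, J.~Wei, and Z.~Ye, \emph{Sharp Beckner's inequalities for axially symmetric functions on $\mathbb S^N$}, arXiv:2608.11126.

\bibitem{GLWY2}
C.~Gui, T.~Li, J.~Wei, and Z.~Ye, \emph{A positive answer to the generalized Chang--Yang conjecture on $\mathbb S^N$}, arXiv:2608.13497.

\bibitem{GM}
C.~Gui and A.~Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. \textbf{214} (2018), 1169--1204.

\bibitem{Hersch}
J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{HPS}
J.~Hersch, L.~E.~Payne, and M.~M.~Schiffer, \emph{Some inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal. \textbf{57} (1975), 99--114.

\bibitem{KNPS}
M.~Karpukhin, M.~Nahon, I.~Polterovich, and D.~Stern, \emph{Stability of isoperimetric inequalities for Laplace eigenvalues on surfaces}, arXiv:2106.15043.

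\bibitem{Lieb}
E.~H.~Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem{Mor}
C.~Morpurgo, \emph{The logarithmic Hardy--Littlewood--Sobolev inequality and extremals of zeta functions on $S^n$}, Geom. Funct. Anal. \textbf{6} (1996), 146--171.

\bibitem{Moser}
J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Ok}
K.~Okikiolu, \emph{Extremals for logarithmic Hardy--Littlewood--Sobolev inequalities on compact manifolds}, arXiv:math/0603717.

\bibitem{PA}
S.~P\'erez-Ayala, \emph{Extremal metrics for the Paneitz operator on closed four-manifolds}, arXiv:2204.04570.

\bibitem{PS}
G.~P\'olya and M.~Schiffer, \emph{Convexity of functionals by transplantation}, J. Analyse Math. \textbf{3} (1954), 245--346.

\bibitem{WZ}
Z.~Wang and Q.~Zeng, \emph{Improvements of classical eigenvalue inequalities I: Quantitative Hersch-deficit and the joint spectral range on the two-sphere}, arXiv:2609.32443.

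\end{thebibliography}
\end{document}
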